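\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[The volume of the strata of symmetric matrices]{On the volume of the set of symmetric matrices with prescribed eigenvalue multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

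\begin{abstract}
Breiding, Kozhasov and Lerario found that the normalized volume and the Euclidean distance degree of the variety of symmetric matrices with a repeated eigenvalue both equal $\binom n2$. We prove that for every pattern of multiplicities the normalized volume is at least the Euclidean distance degree, and we determine all cases of equality. We show that all these volumes are algebraic numbers and find their asymptotics. Our method also proves the conjecture of Gr{\o}sfjeld, Shapiro and Zarembo that the level crossings of a GOE pencil of any size are uniformly distributed on the Riemann sphere.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the volumes of the strata into which eigenvalue multiplicities divide the space $\Sym(n,\R)$. This space has dimension $N=\binom{n+1}2$ and carries the Frobenius norm. Let $w=(w_1,\dots,w_n)$ be nonnegative integers with $\sum_i iw_i=n$ and $w_1<n$. A matrix has \emph{type} $w$ if, for each $i$, its characteristic polynomial has exactly $w_i$ roots of multiplicity $i$. Put
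$$X^w=\{A\in\Sym(n,\R): A\text{ has type }w\},\qquad \Delta^w=X^w\cap S^{N-1}.$$
We list the multiplicities as $m_1,\dots,m_k$, so that $i$ occurs $w_i$ times. The cone $X^w$ is a manifold of dimension $d=k+\sum_{a<b}m_am_b$. We compare the two numbers
$$v(w):=\frac{|\Delta^w|}{|S^{d-1}|},\qquad p(w):=\frac{n!}{\prod_i (i!)^{w_i}\,w_i!},$$
where $|\cdot|$ is Riemannian volume. By integral geometry, $v(w)$ is the mean number of points of type $w$ on a random real projective subspace of dimension $N-d$. The integer $p(w)$ counts the partitions of $\{1,\dots,n\}$ into blocks of sizes $m_1,\dots,m_k$.

\subsection{Volume and Euclidean distance degree}
The main theorem of Breiding, Kozhasov and Lerario \cite[Theorem 1.1]{BKL} treats the largest stratum $w=(n-2,1,0,\dots,0)$ and states that $v(w)=\binom n2$. They also prove that the Euclidean distance degree of any stratum, that is, the number of critical points of the distance from a generic matrix, is the number of planes making up the closure of its diagonal part; see also \cite{We}. This number is $p(w)$. (The factors $w_i!$ are missing from the count in the July 2018 preprint of \cite{BKL}.) So volume and Euclidean distance degree agree on the largest stratum. Our main result determines how they compare on every stratum.

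\begin{thm}[The volume of the strata]\label{thm:main}
For every type $w$,
$$v(w)\ \ge\ p(w).$$
Equality holds if and only if all multiplicities are at most two or $X^w$ is the line of scalar matrices.
\end{thm}

The proof in \cite{BKL} evaluates an integral of Hermite polynomials. We instead deform the volume of $X^w$ monotonically into the degree of the variety of \emph{complex} symmetric matrices of type $w$ (Proposition \ref{prop:h}). The deformation is constant exactly in the cases of equality. This explains why the volume of the largest stratum is an integer, which was noted as a surprise in \cite{BKL}.

\subsection{Exact values and growth}
Put $G(m)=\prod_{j=1}^m\Gamma(1+\frac j2)/\Gamma(\frac32)$.

\begin{thm}[The volumes are algebraic]\label{thm:exact}
Let $x_1,\dots,x_k$ be independent centered Gaussian variables with variances $1/m_1,\dots,1/m_k$. Then
\begin{equation}\label{eq:exact}
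\frac{v(w)}{p(w)}=\frac{G(m_1)\cdots G(m_k)}{G(n)}\ \E\prod_{a<b}|x_a-x_b|^{m_am_b}.
\end{equation}
This number lies in the field generated over $\Q$ by the numbers $\sqrt{2/m_a+2/m_b}$, where $a\ne b$ and $m_a,m_b$ are odd.
\end{thm}

\begin{example}
For multiplicities $(3,1)$ we get $v=(8/3)^{3/2}$ and $p=4$. For $(3,2)$ we get $v=625/54$ and $p=10$. The proof of Theorem \ref{thm:exact} evaluates any $v(w)$ as a finite sum. We do not have a product formula in general.
\end{example}

\begin{rem}
The expectation in \eqref{eq:exact} is, up to normalization, the partition function of a log-gas with charges $m_a$. For charges $1$ and $2$ it was computed by Rider, Sinclair and Xu \cite{RSX} and by Feng, Tian and Wei \cite[Lemma 1]{FTW}. Through \eqref{eq:exact}, their identity is equivalent to $v(w)=p(w)$ for multiplicities at most two. That part of Theorem \ref{thm:main} should therefore be credited to them, although our proof is independent. For higher charges there are Berezin integral expressions \cite{Si,WW}. To our knowledge the inequality, and its strictness, are new.
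\end{rem}

The next theorem gives the size of the gap in Theorem \ref{thm:main} for large matrices.

\begin{thm}[Asymptotics of the volume]\label{thm:asym}
Fix $w_2,w_3,\dots$, finitely many of them nonzero, and let $w_1\to\infty$. Then
$$v(w)\sim p(w)\prod_{m\ge2}\left(\kappa_m\, n^{(m-1)(m-2)/4}\right)^{w_m},$$
where, with $\ell_m=\binom{m+1}2$,
$$\kappa_m=\frac{\sqrt m}{2^{m(m-1)/4}}\,\frac{\Gamma(\frac{\ell_m+2}2)}{\Gamma(\frac{\ell_m+3}2)}\,\prod_{j=1}^m\frac{j!}{\Gamma(\frac{m+j+1}2)}.$$
\end{thm}

Here $\kappa_2=1$, as Theorem \ref{thm:main} requires, and $\kappa_3=512\sqrt6/(525\,\pi^{3/2})$. For instance, the set of matrices with a triple eigenvalue has normalized volume asymptotic to $\kappa_3n^{7/2}/6$.

\subsection{Level crossings}
Let $r=n-k$, and let $A_0,\dots,A_r$ be independent $\mathrm{GOE}(n)$ matrices, that is, standard Gaussian vectors of $\Sym(n,\R)$. A \emph{level crossing of type $w$} is a point $\lambda\in\C\mathrm P^r$ at which $\sum_j\lambda_jA_j$ has type $w$.

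\begin{thm}[Distribution of level crossings]\label{thm:cross}
Almost surely there are $n!/\prod_iw_i!$ level crossings of type $w$. Their expected counting measure is a multiple of the Fubini--Study volume if and only if all multiplicities are at most two.
\end{thm}

\begin{rem}
For $r=1$ this says that the $n(n-1)$ values of $z\in\C$ at which $A_0+zA_1$ has a repeated eigenvalue have mean density $n(n-1)\pi^{-1}(1+|z|^2)^{-2}$. Gr{\o}sfjeld, Shapiro and Zarembo proved this for $n=2$ and conjectured it for all $n$ \cite[Conjecture 1]{GSZ}. The recent paper \cite{Sh} obtains uniformity as $n\to\infty$ for GUE pencils, and a conditional version of that limit for GOE pencils.
\end{rem}

\section{The complex strata}\label{sec:complex}
This section describes the complex variety used for Theorems \ref{thm:main} and \ref{thm:cross}. Fix $w$, write $X=X^w$, and put
$$r=n-k,\qquad D=N-r,\qquad \delta_a=\binom{m_a-1}2,\qquad\delta=\sum_a\delta_a.$$
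Thus $\delta=0$ exactly when all multiplicities are at most two, and
\begin{equation}\label{eq:dim}
D-d=\sum_a\binom{m_a}2=r+\delta.
\end{equation}
On $\Sym(n,\C)$, norms, volumes and orthogonal projections refer to the Hermitian product $\langle Z,W\rangle=\tr(Z\overline W)$. The symbol $\perp$ is reserved for annihilators under the \emph{bilinear} form $\tr(ZW)$. We write $\so$ for the space of complex skew-symmetric matrices.

Let $Y$ be the closure of the set of complex symmetric matrices of type $w$. It is an algebraic cone whose set of real points is $\overline X$. Let $Y^\circ\subset Y$ consist of the matrices $Z$ of type $w$ that are \emph{cyclic}, meaning that the algebra $\C[Z]$ has dimension $n$. Such a matrix has Jordan decomposition
$$Z=\sum_a(x_aE_a+R_a),$$
where $E_a$ is the spectral idempotent of rank $m_a$ and $R_a=E_aR_a$ is nilpotent. The nilpotent elements of $\C[Z]$ form the $r$-dimensional space
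$$\cN_Z=\operatorname{span}\{R_a^j:1\le a\le k,\ 1\le j<m_a\}=\C[Z]\cap\C[Z]^\perp .$$

\subsection{Tangent spaces and degree}
The density statement in part (1) below is a special case of results of Kostant and Rallis \cite{KR}.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item The complex symmetric matrices with a given characteristic polynomial form a variety of pure dimension $\binom n2$ and degree $n!$, in which cyclic matrices are dense.
\item The set $Y^\circ$ is a complex manifold of dimension $D$, dense in $Y$, and $T_ZY^\circ=\cN_Z^\perp$.
\item $\deg Y=n!/\prod_iw_i!=p(w)\prod_am_a!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tangent space to the $O(n,\C)$-orbit of $Z$ is $[\so,Z]$. Its annihilator consists of the symmetric matrices commuting with $Z$. If $Z$ is cyclic, then $[\so,Z]=\C[Z]^\perp$ has dimension $N-n=\dim\so$. Otherwise the full centralizer of $Z$ has dimension greater than $n$. Being stable under transposition, it either meets $\so$ nontrivially or consists of symmetric matrices. In both cases the orbit has dimension less than $N-n$.

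Similar symmetric matrices are $O(n,\C)$-conjugate \cite[Ch.~XI]{Ga}. Hence each fiber of $\chi(Z)=(\tr Z,\dots,\tr Z^n)$ is a finite union of orbits. Its components have dimension at least $N-n$, which gives the claims on dimension and density. The map $\chi$ is a submersion at cyclic matrices. Since $\dim\chi^{-1}(0)=N-n$, the homogenized equations of a fiber define no component at infinity. B\'ezout's theorem gives the degree $n!$.

(2) Density follows from (1). Monic polynomials with root multiplicities $m_1,\dots,m_k$ form a $k$-dimensional manifold, so $Y^\circ$ is a manifold of dimension $N-n+k=D$. Its tangent space contains $\C[Z]^\perp\oplus\operatorname{span}(E_a)=\cN_Z^\perp$, which has dimension $D$.

(3) The forms $\sum_am_ax_a^j$, $1\le j\le k$, vanish simultaneously only at $x=0$. To see this, collect equal nonzero $x_a$ and use the Vandermonde determinant. So for generic $t$ the system $\sum_am_ax_a^j=t_j$ has $k!$ simple solutions, each with distinct coordinates. It follows that the hypersurfaces $\tr Z^j=t_j$, $j\le k$, cut $Y$ in $k!/\prod w_i!$ fibers of $\chi$, transversally along $Y^\circ$. At infinity the intersection consists of nilpotent matrices, so it has no component there. Therefore $k!\deg Y=n!\,k!/\prod w_i!$.
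\end{proof}

\subsection{A ruling by affine spaces}
Fix a point of $Y^\circ$, with algebra $\cA$ and with $\cN,E_a,R_a$ as above. An element
\begin{equation}\label{eq:coord}
Z=\sum_ax_aE_a+\sum_a\sum_{j=1}^{m_a-1}c_{aj}R_a^j
\end{equation}
generates $\cA$ if and only if the $x_a$ are distinct and $c_{a1}\neq0$ whenever $m_a\ge2$. Let $\cA^\circ\subset Y^\circ$ be the set of generators. We see that the sets $(Z+\cN_Z)\cap Y^\circ$ partition $Y^\circ$, and we call them \emph{leaves}. A leaf is the complement of some hyperplanes in an affine space of dimension $r$. The space $\cN_Z$, the semisimple part $Z_s=\sum x_aE_a$ and the number $\tr Z^2$ are constant on each leaf.

\begin{lemma}\label{lem:leaf}
The volume of $Y^\circ$ disintegrates along the leaves. On each leaf, the resulting measure is a positive multiple of $|J|^2$ times Lebesgue measure, where
$$J=\prod_{a:\,m_a\ge3}c_{a1}^{\,\delta_a}.$$
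\end{lemma}

\begin{proof}
Let $\mathfrak n=\{K\in\so:[K,\cA]\subset\cA\}$. For $Z\in\cA$ we have $[\so,Z]\subset\cA^\perp$, and so $[\mathfrak n,Z]\subset\cN$. This defines a linear map
$$L_Z:\so/\mathfrak n\to\cA^\perp/\cN,\qquad K\mapsto[K,Z].$$
For $Z\in\cA^\circ$ it is bijective, because $[\so,Z]=\cA^\perp$, and because $[K,Z]\in\cA$ implies $K\in\mathfrak n$ by the Leibniz rule.

The idempotents $E_a$ split $L_Z$ into an off-diagonal part and $k$ diagonal blocks. Fix distinct $x_a$ in \eqref{eq:coord}. The off-diagonal part is injective for \emph{all} $c\in\C^r$, since different blocks of $Z$ have disjoint spectra. Its determinant is a polynomial in $c$ without zeros, so it does not depend on $c$. The $a$-th diagonal block is a square matrix of size
$$\binom{m_a+1}2-m_a-(m_a-1)=\delta_a,$$
whose entries are linear forms in the $c_{aj}$. When $\delta_a>0$, its determinant has degree $\delta_a$ and no zeros outside $\{c_{a1}=0\}$, so it is a multiple of $c_{a1}^{\delta_a}$. Thus, in fixed bases, $\det L_Z=b(x)J(c)$ with $b(x)\ne0$.

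Let $U$ be a small neighborhood of $0$ in a complement of $\mathfrak n$ in $\so$, and consider
$$\Theta:U\times\cA^\circ\to Y^\circ,\qquad(K,Z)\mapsto e^KZe^{-K}.$$
The matrix $\Theta(K,Z)$ generates $e^K\cA e^{-K}$. By the definition of $\mathfrak n$, the map $K\mapsto e^K\cA e^{-K}$ embeds $U$ in a Grassmannian if $U$ is small. So $\Theta$ is injective. Its differential is
$$(\dot K,\dot Z)\mapsto e^K\big([K',Z]+\dot Z\big)e^{-K},\qquad K'=e^{-K}\,d\exp_K(\dot K).$$
The expression in parentheses lies in the fixed space $\cN^\perp=\cA^\perp+\cA$, and it equals $L_ZK'$ modulo $\cA$. Hence $\Theta$ is a chart, with real Jacobian $u(K)\,|b(x)J(c)|^2$ for some $u(K)>0$. Its image is a union of whole leaves, obtained by fixing $(K,x)$. Countably many such charts cover $Y^\circ$. Taking successive differences of their images and applying Fubini's theorem proves the lemma.
\end{proof}

\subsection{The key inequality}
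For $0\le\tau<1$ put
$$\phi_\tau(Z)=\|Z\|^2-\tau\re\tr Z^2=(1-\tau)\|\re Z\|^2+(1+\tau)\|\im Z\|^2.$$
Let $\E_\tau$ denote the mean for the probability measure on $Y$ with density proportional to $e^{-\phi_\tau}$. Let $\Pi=\Pi_Z$ be the orthogonal projection onto $\cN_Z$, and define
$$q(\tau)=\E_\tau\|\Pi Z\|^2.$$

\begin{lemma}\label{lem:q}
We have $r\le q(\tau)\le r+\delta$. The upper bound is attained if and only if $\delta=0$ or $k=1$.
\end{lemma}

\begin{proof}
On a leaf, $\zeta=\Pi Z\in\cN$ is an isometric coordinate, and $\phi_\tau=\|\zeta\|^2+\text{const}$. Moreover $Z-Z_s=\zeta-\Pi Z_s$. Regard the $c_{aj}$ as linear forms on $\cN$. By Lemma \ref{lem:leaf}, the conditional density of $\zeta$ is proportional to
$$|P(\zeta)|^2e^{-\|\zeta\|^2},\qquad P(\zeta)=J(\zeta-\Pi Z_s).$$
Write $P=P_0+\dots+P_\delta$ with $P_l$ homogeneous of degree $l$. These parts are orthogonal for every radial weight. With $\omega_l=\int|P_l|^2e^{-\|\zeta\|^2}$, polar coordinates show that the conditional mean of $\|\zeta\|^2$ is
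$$\frac{\sum_l(r+l)\,\omega_l}{\sum_l\omega_l}\in[r,r+\delta].$$
It equals $r+\delta$ if and only if $P$ is homogeneous, that is, if $c_{a1}(\Pi Z_s)=0$ whenever $m_a\ge3$. This condition is empty if $\delta=0$. It also holds if $k=1$, since then $Z_s$ is scalar and $\Pi Z_s=0$.

Now let $k\ge2$ and $m_1\ge3$. The condition $c_{11}(\Pi Z_s)\ne0$ is open, so it suffices to find one leaf that satisfies it. Start from a block diagonal $Z\in Y^\circ$, so that the $E_a$ are real coordinate projections. Take real unit vectors $y$ and $z$ in the first and the second block, and let $H=i(zy^T-yz^T)$. This matrix is both skew-symmetric and Hermitian. Conjugate the leaf of $Z$ by $e^{tH}\in O(n,\C)$. The projection of $e^{tH}Z_se^{-tH}$ onto $e^{tH}\cN e^{-tH}$ has the form $e^{tH}\nu_te^{-tH}$ with $\nu_t\in\cN$. Since $\ad H$ is self-adjoint, $\nu_t$ is determined by
$$\Pi\, e^{2t\ad H}\nu_t=\Pi\, e^{2t\ad H}Z_s,$$
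where $\Pi$ belongs to the original leaf. The elements of $\cN$ are block diagonal with traceless blocks, so $\Pi Z_s=\Pi[H,Z_s]=0$. Also $[H,[H,Z_s]]=2(x_1-x_2)(yy^T-zz^T)$, and $\Pi$ preserves blocks. Therefore
$$c_{11}(\nu_t)=4t^2(x_1-x_2)\,c_{11}\big(\Pi(yy^T)\big)+O(t^3).$$
The matrices $yy^T$ span all complex symmetric matrices of the first block, including $R_1$, and $c_{11}(R_1)=1$. So the coefficient of $t^2$ is nonzero for some $y$. A small $t\ne0$ gives the required leaf.
\end{proof}

\section{The volume of the strata}
Here we prove Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:cross}. We use three classical facts about a complex algebraic cone $M$ of pure dimension $s$; see \cite[Ch.~3]{Ch}.
\begin{itemize}
\item[(a)] $\int_Me^{-\|Z\|^2}=\pi^s\deg M$.
\item[(b)] The volume of $M$ in any ball of radius $\rho$ is at most $\pi^s\rho^{2s}\deg M/s!$.
\item[(c)] $M$ minimizes volume, so $\int_M\operatorname{div}_M\xi=0$ for every smooth compactly supported vector field $\xi$ on the ambient space. Here $\operatorname{div}_M$ is the real tangential divergence. By (b), this extends to fields that have Gaussian decay together with their derivatives.
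\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}
Define
$$h(\tau)=\frac{(1-\tau^2)^{d/2}}{\pi^D}\int_Ye^{-\phi_\tau},\qquad0\le\tau<1.$$
Part (2) of the next proposition is modeled on the monotonicity formula for minimal varieties.

\begin{prop}[From the degree to the volume]\label{prop:h}
\leavevmode
\begin{enumerate}
\item $h(0)=p(w)\prod_am_a!$.
\item $\displaystyle\frac{h'(\tau)}{h(\tau)}=\frac{\tau}{1-\tau^2}\,\big(r+\delta-q(\tau)\big)$.
\item $\lim_{\tau\to1}h(\tau)=v(w)\prod_am_a!$.
\end{enumerate}
\end{prop}

By (2) and Lemma \ref{lem:q}, the function $h$ is constant if $\delta=0$ or $k=1$, and strictly increasing otherwise. So Theorem \ref{thm:main} follows from the proposition.

\begin{proof}[Proof of (1) and (2)]
Part (1) follows from (a) and Lemma \ref{lem:Y}(3).

For (2), the real gradient of $\phi_\tau$ is $2Z-2\tau\overline Z$. The vector $Z$ is tangent to the cone $Y$. By Lemma \ref{lem:Y}(2), the Hermitian normal space of $Y$ at $Z$ is $\overline{\cN_Z}$. Thus the tangential part of $\overline Z$ has squared length $\|Z\|^2-\|\Pi Z\|^2$. We have $\operatorname{div}_YZ=2D$. We also have $\operatorname{div}_Y\overline Z=0$, since conjugation is antilinear and the contributions of tangent vectors $W$ and $iW$ cancel. Put $\sigma=\E_\tau\re\tr Z^2$. Applying (c) to $Ze^{-\phi_\tau}$ and to $\overline Ze^{-\phi_\tau}$ gives
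$$\E_\tau\|Z\|^2=D+\tau\sigma,\qquad\sigma=\tau\big(\E_\tau\|Z\|^2-q(\tau)\big).$$
Hence $(1-\tau^2)\sigma=\tau(D-q(\tau))$. Since $h'/h=\sigma-\tau d/(1-\tau^2)$, the claim follows from \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of (3)]
Consider the measures
$$\mu_\varepsilon=\varepsilon^{d-2D}e^{-2\|\im Z\|^2/\varepsilon^2}\operatorname{vol}_Y.$$
Take $\varepsilon^2=2(1-\tau)/(1+\tau)$ and rescale $Z$ by $\sqrt{1-\tau}$. As $\tau\to1$ this gives
$$h(\tau)=(1+o(1))\,2^{d/2}\pi^{-D}\int e^{-\|\re Z\|^2}d\mu_\varepsilon.$$
Since $\int_Xe^{-\|A\|^2}=\pi^{d/2}v(w)$, it suffices to show that the measures $e^{-\|\re Z\|^2}\mu_\varepsilon$ are tight and that, against compactly supported continuous functions,
\begin{equation}\label{eq:theta}
\mu_\varepsilon\to\theta\operatorname{vol}_X,\qquad\theta=2^{-d/2}\pi^{D-d/2}\prod_am_a!.
\end{equation}

\emph{Step 1: a uniform bound.} Let $Z=U(\Lambda+B)U^*$ be a Schur decomposition of $Z\in Y$, with $\Lambda$ diagonal and $B$ strictly upper triangular. As $Z^*=\overline Z$, we have
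$$\|\re Z-U(\re\Lambda)U^*\|=\|B\|/\sqrt2\le\|\im Z\|.$$
Now $\re\Lambda\in\overline X$, so the Hoffman--Wielandt inequality gives $\operatorname{dist}(\re Z,\overline X)\le\|\im Z\|$.

The set $\overline X$ is semialgebraic of dimension $d$. Its intersection with any ball of radius $R$ can therefore be covered by $C(R/\eta)^d$ balls of radius $\eta\le R$, with $C$ depending only on $X$ \cite[Ch.~5]{YC}. Let $\mathcal B$ be a real ball of radius $\rho\ge\varepsilon$ and let $l\ge1$ be an integer. Taking $R=2l\rho$ and $\eta=l\varepsilon$, we cover $\{Z\in Y:\re Z\in\mathcal B,\ \|\im Z\|\le l\varepsilon\}$ by $C(\rho/\varepsilon)^d$ complex balls of radius $3l\varepsilon$. By (b),
$$\mu_\varepsilon\{\re Z\in\mathcal B,\ (l-1)\varepsilon\le\|\im Z\|\le l\varepsilon\}\le C\rho^d\,l^{2D}e^{-2(l-1)^2}.$$
Summing over $l$ gives local boundedness of the $\mu_\varepsilon$ and the required tightness. It also shows that any subsequential limit $\mu$ is carried by $\overline X$ and gives mass at most $C\rho^d$ to every ball of radius $\rho$. As $\dim(\overline X\setminus X)<d$, we conclude that $\mu=f\operatorname{vol}_X$ for a bounded function $f$.

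\emph{Step 2: the density.} Fix $A\in X$ and use the block decomposition given by its eigenspaces. Let $Y_A$ be the cone of complex symmetric matrices each of whose diagonal blocks has a single eigenvalue. It is the orthogonal product of $T_AX\otimes\C$ and of the cones of nilpotent symmetric matrices of sizes $m_a$. These cones have degrees $m_a!$ by Lemma \ref{lem:Y}(1), and their dimensions add up to $D-d$. On them $2\|\im W\|^2=\|W\|^2$, because $\tr W^2=0$. So (a) gives, for continuous compactly supported $\psi$,
\begin{equation}\label{eq:cone}
\varepsilon^{d-2D}\int_{Y_A}\psi(W)\,e^{-2\|\im W\|^2/\varepsilon^2}\longrightarrow\Big(\frac\pi2\Big)^{d/2}\pi^{D-d}\prod_am_a!\int_{T_AX}\psi=\theta\int_{T_AX}\psi.
\end{equation}
Every complex symmetric matrix is uniquely $[K,A]+W$, with $W$ block diagonal and $K\in\so$ having zero diagonal blocks. Put
$$\Psi([K,A]+W)=e^K(A+W)e^{-K}.$$
This holomorphic map commutes with complex conjugation, and $d\Psi_0=\mathrm{id}$. For small $W$ the $k$ blocks of $A+W$ have disjoint spectra. Thus $A+W\in Y$ if and only if $W\in Y_A$. So $\Psi$ identifies the pair $(Y_A,T_AX)$ near $0$ with the pair $(Y,X)$ near $A$.

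Given $\eta>0$, the map $\Psi$ is $(1+\eta)$-bi-Lipschitz on a small ball around $0$. There it also changes $\|\im W\|=\frac12\|W-\overline W\|$ by a factor between $(1+\eta)^{-1}$ and $1+\eta$. Applying \eqref{eq:cone} with $(1+\eta)^{\pm1}\varepsilon$ in place of $\varepsilon$, we obtain
$$(1+\eta)^{-4D}\,\theta\le f\le(1+\eta)^{4D}\,\theta$$
almost everywhere near $A$. For each $\eta$ such neighborhoods cover $X$. Hence $f=\theta$ almost everywhere, which proves \eqref{eq:theta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
We use the spectral parametrization, as \cite{BKL} does for the largest stratum. Give $O(n)$ the metric $\frac12\tr(K^TK)$, for which $|O(n)|=2^nn!\,\pi^{n(n-1)/4}/G(n)$. Let $E_a$ be complementary coordinate projections of ranks $m_a$. The map
$$(g,x)\mapsto g\Big(\sum_ax_aE_a\Big)g^T,\qquad g\in O(n)\big/\textstyle\prod_aO(m_a),$$
defined for $x\in\R^k$ with distinct coordinates, is a covering of $X$ of degree $\prod w_i!$. It stretches the $x_a$-direction by $\sqrt{m_a}$. It stretches each of the $m_am_b$ elementary rotations mixing blocks $a$ and $b$ by $\sqrt2\,|x_a-x_b|$. The images of these directions are orthogonal. Integrating $e^{-\|A\|^2/2}$ over $X$ therefore gives
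$$(2\pi)^{d/2}v(w)=\frac{2^{(d-k)/2}(2\pi)^{k/2}}{\prod_iw_i!}\,\frac{|O(n)|}{\prod_a|O(m_a)|}\ \E\prod_{a<b}|x_a-x_b|^{m_am_b},$$
which simplifies to \eqref{eq:exact}.

Suppose that $2s$ or $2s+1$ of the $m_a$ are odd. Since $G(m)\in\Q\,\pi^{-\lfloor m/2\rfloor/2}$, the prefactor in \eqref{eq:exact} lies in $\Q\,\pi^{s/2}$. The integrand is an integer polynomial times $\prod\sgn(x_b-x_a)$, taken over $a<b$ with $m_a,m_b$ odd. By de Bruijn's Pfaffian identity \cite{dB}, this product is a signed sum of products of $s$ signs $\sgn(x_b-x_a)$ over \emph{disjoint} pairs. After expanding the polynomial, each expectation factors over these pairs and the remaining variables. The remaining variables contribute rational moments. For a pair, $x_b-x_a$ and $m_ax_a+m_bx_b$ are independent with rational variances, so
$$\E\big[x_a^ix_b^j\sgn(x_b-x_a)\big]\in\Q\,\pi^{-1/2}\sqrt{2/m_a+2/m_b}.$$
The powers of $\pi$ cancel, and the theorem follows.\qed

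\subsection{Proof of Theorem \ref{thm:cross}}
Real $r$-planes are Zariski dense among complex ones. So almost surely the projective span of the $A_j$ meets the projectivization of $Y$ transversally in $\deg Y$ points, all coming from $Y^\circ$. This gives the count. None of these points is real, because matrices in $Y^\circ$ are not diagonalizable.

Represent a non-real point of $\C\mathrm P^r$ by a unit vector $\lambda$, and put $\tau=|\sum\lambda_j^2|<1$. The model is invariant under $O(r+1)$. After also multiplying by a phase, we may assume that
$$\lambda=(\alpha,i\beta,0,\dots,0),\qquad\alpha=\sqrt{(1+\tau)/2},\quad\beta=\sqrt{(1-\tau)/2}.$$
The matrix $Z=\alpha A_0+i\beta A_1$ has density
$$\gamma(Z)=\pi^{-N}(1-\tau^2)^{-N/2}e^{-\phi_\tau(Z)/(1-\tau^2)}$$
on $\Sym(n,\C)$. The derivatives of the family along a unitary frame of $T_\lambda\C\mathrm P^r$ are $A_2,\dots,A_r$, which are independent of $Z$, and
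$$i\beta A_0+\alpha A_1\equiv\frac{i\,\overline Z}{\sqrt{1-\tau^2}}\pmod{\C Z}.$$
Let $B$ be the $r\times r$ matrix of their components normal to $Y$. The Kac--Rice formula is the coarea formula for the two projections of the incidence manifold $\{(\lambda,A_0,\dots,A_r):\sum\lambda_jA_j\in Y^\circ\}$. It gives the density of level crossings at $\lambda$, with respect to the Fubini--Study volume of total mass $\pi^r/r!$, as
$$\int_{Y^\circ}\E\big[\,|\det B|^2\,\big|\,Z\big]\,\gamma(Z).$$

Let $\nu_1,\dots,\nu_r$ be an orthonormal basis of $\cN_Z$. The normal components of a matrix $W$ are the numbers $\tr(W\nu_i)$. Since $\tr(\nu_i\nu_j)=0$ for all $i,j$, the normal components of a GOE matrix are independent standard \emph{complex} Gaussians. Those of $\overline Z$ form a vector of length $\|\Pi Z\|$, and those of $Z$ vanish. Hence
$$\E\big[\,|\det B|^2\,\big|\,Z\big]=(r-1)!\,\frac{\|\Pi Z\|^2}{1-\tau^2}.$$
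Rescale $Z$ by $\sqrt{1-\tau^2}$ and use $2D-N-d=\delta$. The density with respect to the uniform probability measure on $\C\mathrm P^r$ becomes
$$(1-\tau^2)^{\delta/2}\,h(\tau)\,\frac{q(\tau)}r.$$
If $\delta=0$, this is the constant $\deg Y$ by Lemma \ref{lem:q} and Proposition \ref{prop:h}. If $\delta>0$, it is positive and tends to $0$ as $\tau\to1$, since $h$ and $q$ are bounded.\qed

\section{Clusters of eigenvalues of a GOE matrix}
It remains to prove Theorem \ref{thm:asym}. Let $m_1,\dots,m_s$ be the multiplicities greater than one, and put $M=\sum_{a\le s}m_a$ and $\ell=\sum_{a\le s}\ell_{m_a}$. From now on, products over $a$ run up to $s$, and constants do not depend on $n$.

Let $V$ be the Vandermonde determinant and let $F(x)=V(x)e^{-\|x\|^2/2}$ for $x\in\R^n$. The $M$-point correlation function of $\mathrm{GOE}(n)$ is
$$\rho_M(y)=\frac{n!}{(n-M)!\,(2\pi)^{n/2}G(n)}\int_{\R^{n-M}}|F(y,z)|\,dz.$$
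Split $y\in\R^M$ into groups $y^{(a)}\in\R^{m_a}$. For $u\in\R^s$, let $\hat u\in\R^M$ repeat each $u_a$ exactly $m_a$ times. Put
$$f_n(u)=\lim_{y\to\hat u}\frac{\rho_M(y)}{\prod_a|V(y^{(a)})|},\qquad g_n(t)=(2n)^{-\ell/2}f_n(\sqrt{2n}\,t).$$
Then \eqref{eq:exact} reads
\begin{equation}\label{eq:g}
\frac{v(w)}{p(w)}=\frac{(n-M)!}{n!}\,(2n)^{(\ell+s)/2}\prod_a\Big[(2\pi)^{(m_a-1)/2}\sqrt{m_a}\,G(m_a)\Big]\int_{\R^s}g_n.
\end{equation}
Two lemmas allow us to pass to the limit under the integral.

\begin{lemma}\label{lem:dom}
We have $g_n(t)\le C\prod_a(1+t_a^2)^{-1}$. If some $|t_a|>1$, then $g_n(t)\to0$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the orthonormal Hermite functions. By \cite[Corollary 2.3]{PX}, there is a kernel $\Lambda_n$ that reproduces $\varphi_0,\dots,\varphi_n$ and satisfies
$$|\partial_x^j\Lambda_n(x,y)|\le C_j\,n^{(j+1)/2}(1+\sqrt n\,|x-y|)^{-2}.$$
Let $\alpha$ be the multi-index equal to $(0,1,\dots,m_a-1)$ on the $a$-th group, so that $|\alpha|+M=\ell$. The value of $F(y,z)/\prod_aV(y^{(a)})$ at $y=\hat u$ is $\partial_y^\alpha F(\hat u,z)/\alpha!$. In each variable, $F$ is a combination of $\varphi_0,\dots,\varphi_{n-1}$. Reproducing it in $y_1,\dots,y_M$ gives
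$$f_n(u)\le Cn^{\ell/2}\int\prod_{i=1}^M(1+\sqrt n\,|\hat u_i-y_i|)^{-2}\rho_M(y)\,dy\le Cn^{\ell/2}\,\E\prod_aW(u_a)^{m_a},$$
where $W(x)=\sum_j(1+\sqrt n\,|x-\lambda_j|)^{-2}$ and the $\lambda_j$ are the GOE eigenvalues.

By \cite[Theorem 2]{APSSS}, an interval $I$ contains at least $j$ eigenvalues with probability at most $(C\sqrt n\,|I|)^j/j!$. Cutting $\R$ into intervals of length $n^{-1/2}$ and using Minkowski's inequality, we get $\|W(x)\|_{L^{2M}}\le C$ for all $x$.

Now let $|x|=\sqrt{2n}\,(1+2\eta)$ with $\eta>0$. Outside an event of probability at most $2e^{-n\eta^2}$, all $|\lambda_j|$ are at most $\sqrt{2n}\,(1+\eta)$ \cite[Theorem II.11]{DS}, and then $W(x)\le1/(2n\eta^2)$. The Cauchy--Schwarz inequality on the exceptional event gives $\|W(x)\|_{L^M}\le C/(n\eta^2)$. Both claims now follow from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:point}
If $t_1,\dots,t_s\in(-1,1)$ are distinct, then
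$$g_n(t)\to\prod_ab_{m_a}\Big(\frac{\sqrt{1-t_a^2}}\pi\Big)^{\ell_{m_a}},\qquad b_m=\Gamma(\tfrac32)^m\,\pi^{\binom m2}\prod_{j=1}^m\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac{m+j+1}2)}.$$
\end{lemma}

\begin{proof}
By \cite[Ch.~7]{Me}, $\rho_M$ is the quaternion determinant of the matrix with blocks
\begin{equation}\label{eq:kernel}
\begin{pmatrix}S(y_i,y_j)&-\partial_2S(y_i,y_j)\\ I(y_i,y_j)&S(y_j,y_i)\end{pmatrix},\qquad I(x,y)=\int_y^xS(z,y)\,dz-\tfrac12\sgn(x-y).
\end{equation}
Here $S(x,y)=K_n(x,y)+\varphi_{n-1}(x)\beta_n(y)$, with $K_n(x,y)=\sum_{j<n}\varphi_j(x)\varphi_j(y)$ and
$$\beta_n(y)=\sqrt{\frac n8}\int_\R\sgn(y-z)\varphi_n(z)\,dz+\begin{cases}1/\int_\R\varphi_{n-1},&n\text{ odd},\\0,&n\text{ even}.\end{cases}$$
We use the following standard consequences of the Plancherel--Rotach asymptotics \cite[Ch.~8]{Sz} and of the equation $\varphi_n''=(x^2-2n-1)\varphi_n$. For fixed $\eta>0$ and $|x|,|y|\le(1-\eta)\sqrt{2n}$,
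$$\varphi_n(x)=O(n^{-1/4}),\quad\int_x^y\varphi_n=O(n^{-3/4}),\quad\int_0^\infty\varphi_n\asymp n^{-1/4},\quad K_n(x,x)=O(n^{1/2}).$$
In this range $\beta_n=O(n^{1/4})$. So the rank one term contributes $O(1)$ to $S$ and $O(n^{-1/2})$ to $I$. The relation $\sqrt2\,\varphi_j'=\sqrt j\,\varphi_{j-1}-\sqrt{j+1}\,\varphi_{j+1}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:der}
\partial_1^i\partial_2^jS=O(n^{(i+j+1)/2}).
\end{equation}

Substitute $y_i=\sqrt{2n}\,t_a+\xi_i/\sqrt{2n}$ in the $a$-th group. Within that group, $S/\sqrt{2n}$ tends locally uniformly to the sine kernel
$$\frac{\sin\big(\sqrt{1-t_a^2}\,(\xi_i-\xi_j)\big)}{\pi(\xi_i-\xi_j)},$$
by the classical limit for $K_n$. Between different groups it tends to $0$, by the Christoffel--Darboux formula
$$K_n(x,y)=\sqrt{\frac n2}\ \frac{\varphi_n(x)\varphi_{n-1}(y)-\varphi_{n-1}(x)\varphi_n(y)}{x-y}.$$
The entry $I$ also tends to $0$ between different groups. Indeed, split $\int_y^xK_n(z,y)\,dz$ at $|z-y|=L/\sqrt{2n}$. The near part tends to $\frac12\sgn(x-y)+O(1/L)$. The far part is $O(1/L)$ uniformly in $n$, by the last formula, the second mean value theorem and the bounds above. Now let $L\to\infty$. By \eqref{eq:der}, all these limits hold with all derivatives in $\xi$.

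On the cone where the $\xi_i$ increase within each group, the signs in \eqref{eq:kernel} are constant. There $(2n)^{-M/2}\rho_M$ is the restriction of a smooth function of $\xi$, and $g_n(t)$ is the coefficient of $\xi^\alpha$ in its Taylor series at $0$. This function converges, with all derivatives, to the product of the $m_a$-point functions of the orthogonal sine processes with densities $\sqrt{1-t_a^2}/\pi$. By scaling we obtain the stated limit, where $b_m$ is the limit at $0$ of the $m$-point function at density one divided by $|V|$.

To evaluate $b_m$, we use the circular orthogonal ensemble of size $n$. Its correlations are given by \eqref{eq:kernel} with $S(x,y)=\sin\frac{n(x-y)}2\big/\big(2\pi\sin\frac{x-y}2\big)$ \cite[Ch.~11]{Me}. Rescaled to density one, this kernel converges with all derivatives to the sine kernel. The joint density of the ensemble is $\Gamma(\frac32)^n(2\pi)^{-n}\Gamma(1+\frac n2)^{-1}|V(e^{i\vartheta})|$. Hence
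$$b_m=\lim_{n\to\infty}\Big(\frac{2\pi}n\Big)^{\ell_m}\frac{n!}{(n-m)!}\,\frac{\Gamma(\frac32)^m\,\Gamma(1+\frac{n-m}2)}{(2\pi)^m\,\Gamma(1+\frac n2)}\ \E\prod_{j=1}^{n-m}|1-e^{i\vartheta_j}|^m,$$
with the mean taken in the ensemble of size $n-m$. By Selberg's integral this mean equals $\prod_{j=0}^{n-m-1}\gamma_{j+m}/\gamma_j$, where $\gamma_j=\Gamma(1+\frac{m+j}2)/\Gamma(1+\frac j2)$; see \cite{KS}. The product telescopes and is asymptotic to $(n/2)^{m^2/2}/(\gamma_0\cdots\gamma_{m-1})$. This gives the value of $b_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
By Lemmas \ref{lem:dom} and \ref{lem:point}, dominated convergence applies in \eqref{eq:g}. Each multiplicity $m\ge2$ contributes the factor
$$n^{-m}(2n)^{(\ell_m+1)/2}(2\pi)^{(m-1)/2}\sqrt m\,G(m)\,b_m\,\pi^{-\ell_m}\int_{-1}^1(1-t^2)^{\ell_m/2}\,dt.$$
The integral equals $\sqrt\pi\,\Gamma(\frac{\ell_m+2}2)/\Gamma(\frac{\ell_m+3}2)$. The duplication formula $\Gamma(1+\frac j2)\Gamma(\frac{j+1}2)=2^{-j}\sqrt\pi\,j!$ reduces the factor to $\kappa_m\,n^{(m-1)(m-2)/4}$.
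\end{proof}

\begin{thebibliography}{99}
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, \emph{Matrix regularizing effects of Gaussian perturbations}, Commun. Contemp. Math. 19 (2017); arXiv:1509.01799.
\bibitem{BKL} P. Breiding, K. Kozhasov, A. Lerario, \emph{On the geometry of the set of symmetric matrices with repeated eigenvalues}, Arnold Math. J. 4 (2018), 423--443; arXiv:1807.04530.
\bibitem{dB} N. G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. 19 (1955), 133--151.
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{DS} K. R. Davidson, S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces I, North-Holland, 2001, 317--366.
\bibitem{FTW} R. Feng, G. Tian, D. Wei, \emph{Small gaps of GOE}, Geom. Funct. Anal. 29 (2019); arXiv:1901.01567.
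\bibitem{Ga} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, 1959.
\bibitem{GSZ} T. Gr{\o}sfjeld, B. Shapiro, K. Zarembo, \emph{Level crossing in random matrices. II. Random perturbation of a random matrix}, arXiv:1806.08732.
\bibitem{KS} J. P. Keating, N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. 214 (2000), 57--89.
\bibitem{KR} B. Kostant, S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.
\bibitem{Me} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.
\bibitem{PX} P. Petrushev, Y. Xu, \emph{Decomposition of spaces of distributions induced by Hermite expansions}, J. Fourier Anal. Appl. 14 (2008); arXiv:0705.0318.
\bibitem{RSX} B. Rider, C. D. Sinclair, Y. Xu, \emph{A solvable mixed charge ensemble on the line: global results}, Probab. Theory Related Fields 155 (2013), 127--164.
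\bibitem{Sh} B. Shapiro, \emph{Level crossing in random matrices. III. Analogs of Girko's circular and Wigner's semicircle laws}, arXiv:2604.25785.
\bibitem{Si} C. D. Sinclair, \emph{The partition function of multicomponent log-gases}, arXiv:1201.0223.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{We} M. Weinstein, \emph{Real symmetric matrices with partitioned eigenvalues}, arXiv:2008.08554.
\bibitem{WW} E. D. Wolff, J. M. Wells, \emph{The partition function of log-gases with multiple odd charges}, arXiv:2105.14378.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}
\end{document}
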